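\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[The Mean Field Equation for All Non-critical Parameters]{Existence for the Mean Field Equation on Compact Surfaces in the Whole Non-critical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean field equation for vortices of both signs is solvable on every closed orientable surface, for all smooth positive weights, whenever neither parameter is a positive multiple of $8\pi$. The open case was the sphere. We also compute the Leray--Schauder degree for all these parameters. On the sphere it often vanishes, and solutions are obtained by applying Smith theory to a Conley index. Finally, we show that on every surface existence can fail at each positive multiple of $8\pi$.
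\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed, connected, orientable surface of unit area. We study the equation
\begin{equation}\label{eq}
-\Delta_g u=\rho_1\left(\frac{h_1e^{u}}{\int_\Sigma h_1e^{u}\,dV_g}-1\right)-\rho_2\left(\frac{h_2e^{-u}}{\int_\Sigma h_2e^{-u}\,dV_g}-1\right)\quad\text{on }\Sigma,
\end{equation}
with parameters $\rho_1,\rho_2\ge0$ and smooth positive weights $h_1,h_2$.

The equation describes the statistical equilibrium of point vortices of both signs \cite{JM,PL}. Up to additive constants, its solutions are the critical points of
\[
I(u)=\frac12\|u\|^2-\rho_1\log\int_\Sigma h_1e^u\,dV_g-\rho_2\log\int_\Sigma h_2e^{-u}\,dV_g
\]
on $E=\{u\in H^1(\Sigma):\int_\Sigma u\,dV_g=0\}$, where $\|u\|=\|\nabla u\|_{L^2}$. This functional is coercive if $\rho_1,\rho_2<8\pi$, and unbounded below once a parameter exceeds $8\pi$, see \cite{OS}. By the blow-up analysis of \cite{JWYZ,JWY1,JWY2}, the solutions form a compact set when $\rho=(\rho_1,\rho_2)$ lies outside the \emph{critical set}
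\[
\Lambda=\{\rho:\ \rho_1\in8\pi\N\ \text{ or }\ \rho_2\in8\pi\N\},\qquad \N=\{1,2,\dots\}.
\]
For $\rho\notin\Lambda$ we put $k=\lfloor\rho_1/8\pi\rfloor$ and $l=\lfloor\rho_2/8\pi\rfloor$, and we write $d_{k,l}$ for the Leray--Schauder degree of $\nabla I$ on a large ball of $E$.

\smallskip

For $\rho_2=0$, the degree was computed by Chen and Lin \cite{CL1,CL2}, and existence on every surface is due to Djadli \cite{Dj}. For one subcritical parameter see \cite{JWYZ,Zhou}. The first result with both parameters supercritical is that of Jevnikar \cite{Jev1}, who solved \eqref{eq} on every surface for $k=l=1$. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR} then treated all $\rho\notin\Lambda$ in positive genus. They use retractions of $\Sigma$ onto two disjoint circles, which do not exist on the sphere.

On the sphere, the degree is odd for $k=l$ \cite{Jev2}. Jevnikar, Wei and Yang \cite{JWY2} computed $d_{k,l}$ for $k\le1$. Their formula gives existence for $(k,l)=(1,3)$, but it gives $d_{1,l}=0$ for $l=2$ and for all $l\ge4$. For the related $SU(3)$ Toda system, the analogue of the strip $k=1$ was treated variationally in \cite{JKM}, and the degree was recently found for all non-critical parameters \cite{LLWYZ,HWZ}. On the sphere that degree vanishes outside a bounded region.

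\smallskip

Our main theorem has no restriction on the genus or on the size of the parameters.

\begin{thm}\label{main}
If $\rho_1,\rho_2\notin8\pi\N$, then \eqref{eq} has a solution, for every $(\Sigma,g)$ and all smooth positive $h_1,h_2$.
\end{thm}

None of the excluded values can be admitted, on any surface. For the sphere and $\rho=(8\pi,0)$ this is the obstruction of Kazdan and Warner \cite{KW}.

\begin{thm}\label{sharp}
For every $(\Sigma,g)$, every $\rho_1\in8\pi\N$ and every $\rho_2\in[0,8\pi)$, there is a smooth positive $h_1$ such that \eqref{eq} with $h_2=1$ has no solution.
\end{thm}

The two theorems decide whether \eqref{eq} is solvable for all weights at every $\rho$, except at the points of $\Lambda$ with $\min\{\rho_1,\rho_2\}\ge8\pi$. We leave these points open.

On the way we compute the degree in the whole non-critical range. Let $X,Y$ be formal variables, $q=XY$ and $(z)_\infty=\prod_{n\ge0}(1-zq^n)$. Set
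\begin{equation}\label{theta}
\Theta(X,Y)=\sum_{m\in\Z}(-1)^mX^{\frac{m(m+1)}2}Y^{\frac{m(m-1)}2}=(X)_\infty(Y)_\infty(q)_\infty,
\end{equation}
where the second equality is Jacobi's triple product.

\begin{thm}\label{degree}
If $\chi(\Sigma)$ is the Euler characteristic of $\Sigma$, then
\[
\sum_{k,l\ge0}d_{k,l}X^kY^l=\frac{\Theta(X,Y)^{\chi(\Sigma)}}{(1-X)(1-Y)}.
\]
\end{thm}

The terms with $k\le1$ reproduce the formula of \cite{JWY2}. On the sphere, $d_{k,l}=0$ whenever one index is large enough compared with the other, so the degree cannot prove Theorem \ref{main}. We prove instead the following bound. Here $Q(n)$ is the number of partitions of $n$ into distinct parts, with $Q(0)=1$.

\begin{thm}\label{mult}
Let $\Sigma$ have genus zero and let $\rho\notin\Lambda$. If $I$ has no degenerate critical point, then it has at least $Q\big(\lfloor\min\{k,l\}/2\rfloor\big)\ge1$ critical points.
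\end{thm}

Let us describe the method. We first replace the normalizing factors in \eqref{eq} by a small constant, so that all the mass concentrates. Choosing the weights $e^{t\phi}$, with $\phi$ a Morse function and $t$ large, forces concentration to occur near the critical points of $\phi$. The generating series of the degree then splits into local factors. The scheme of fixed small constants, decoupling of the kernel and products of local series appears in the work of Hu, Wang and Zhang \cite{HWZ} on the Toda system. Here we carry it out in the presence of a symmetry group. We determine the local factors by comparing Morse functions on the sphere and using the Pohozaev identity, without constructing any bubbling solution.

This gives the degree of \eqref{eq} on the round sphere among functions invariant under the three coordinate half-turns. An identity of Kronecker shows that this invariant degree never vanishes. General weights have no symmetry, but the Conley index of the problem does not depend on the weights. By Smith's inequality, its total rank modulo $2$ is at least the absolute value of the invariant degree. Smith's inequality has been applied to Conley indices in gauge theory, see \cite{LM}. Our isolating blocks use compactness for nearby parameters, an idea that goes back to Struwe \cite{St} and Lucia \cite{Lu}.

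Section 2 contains the compactness results and Section 3 the degree computation. Theorems \ref{main} and \ref{mult} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Notations and preliminaries}

We write $\N_0=\N\cup\{0\}$, $\sigma_1=1$ and $\sigma_2=-1$. Open discs in $\C$ are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $\D$ is the closed unit disc. For a pair of functions $f=(f_1,f_2)$ we set $|f|=|f_1|+|f_2|$ and $\nu=f_1-f_2$. For a disc $B$ we set
\[
N_B\nu(x)=-\frac1{2\pi}\int_B\log|x-y|\,\nu(y)\,dy .
\]
Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We pass to subsequences without comment. We shall use the Brezis--Merle inequality \cite{BM} in the following form: if $B$ has radius at most $2$ and $\int_B|\nu|\le2$, then $\|e^{|N_B\nu|}\|_{L^2(B)}\le C$.

The quantization of blow-up masses is due to \cite{JWYZ,JWY1}. We need it for varying kernels and for coefficients tending to zero, so we include a proof.

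\begin{lem}\label{small}
Let $f_1,f_2$ be smooth and positive on a disc $B\supset B_{2r}(x)$, with $\int_B|f|\le A$ and $\int_{B_{2r}(x)}|f|\le1$. If $|\nabla\log f_i-\sigma_i\nabla N_B\nu|\le1/r$ on $B_{2r}(x)$ for $i=1,2$, then
\[
\sup_{B_r(x)}r^2f_i\le C_A\int_{B_{2r}(x)}f_i .
\]
\end{lem}

\begin{proof}
By scaling we may take $x=0$ and $r=1$. Write $\log f_i=\sigma_iv+b_i$ with $v=N_{B_2}\nu$. Then $|\nabla b_i|\le C_A$ on $B_{3/2}$, and $e^{|v|}$ is bounded in $L^2(B_2)$. Jensen's inequality gives $e^{b_i}\le C_A\int_{B_2}f_i$ on $B_{3/2}$. Hence $f$ is bounded in $L^2(B_{3/2})$, and so $|v|\le C_A$ on $B_1$.
\end{proof}

In this lemma and the next, one component may also vanish identically. The condition on its logarithm is then dropped, and the proofs are unchanged.

\begin{lem}\label{quant}
Let $f^n$ be pairs of smooth positive functions on an open disc $B$, with $\int_B|f^n|\le C$ and $f_i^n\rightharpoonup\mu_i$ as measures. Suppose that
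\[
f_1^nf_2^n\qquad\text{and}\qquad\nabla\log f_i^n-\sigma_i\nabla N_B\nu^n\quad(i=1,2)
\]
are locally bounded in $B$, uniformly in $n$. Then $\mu_i(\{p\})\in8\pi\N_0$ for all $p\in B$.
\end{lem}

\begin{proof}
The hypotheses pass to smaller discs. By Lemma \ref{small}, every atom of $\mu=\mu_1+\mu_2$ has mass at least $1$, and away from the atoms $f_i^n$ and $\nabla\log f_i^n$ are locally bounded. There $f^n_i$ converges locally uniformly to a function which is either positive or identically zero.

Fix $A\ge2$, and let $\eta\in(0,\frac1{10})$ be a small number, depending only on $A$, to be chosen below. By induction in steps of size $\eta$, it suffices to treat an atom of mass $m\in[1,A-1]$, assuming the result for all sequences and all atoms of mass at most $m-\eta$. We may suppose that the atom is $0$ and, shrinking $B$, that $\int_B|f^n|\le m+\eta$.

\smallskip
\noindent\textbf{Step 1: rescaling.} Let $B_{r_n}(x_n)$ be a disc of least radius carrying mass $m-\eta$ for the measure $|f^n|1_B\,dx$. Then $r_n\to0$ and $x_n\to0$. The pairs $\tilde f^n(y)=r_n^2f^n(x_n+r_ny)$ satisfy the hypotheses on every disc, and $\tilde f^n_1\tilde f^n_2\to0$. Let $\tilde\mu_i$ be their limit measures on $\C$. By the minimality of $r_n$, each atom of $\tilde\mu_1+\tilde\mu_2$ has mass at most $m-\eta$, so the induction hypothesis applies to it.

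At most one of the $\tilde\mu_i$ has a nonzero density away from the atoms. Suppose that $\tilde\mu_1$ has density $\varrho>0$, the other case being symmetric. Since $\nabla\log\tilde f_1^n$ is bounded in $L^{3/2}_{loc}$, we can pass to the limit in its divergence and obtain
\[
-\Delta\log\varrho=\varrho+8\pi\sum_pn_p\delta_p\quad\text{in }\C,
\]
where the sum is finite and $n_p\in\Z$. Near $p$ we have $\varrho\ge c|y-p|^{-4n_p}$ by superharmonicity, so integrability forces $n_p\le0$. By \cite{BM}, $\varrho$ equals $\prod_p|y-p|^{-4n_p}$ times a smooth positive function.

Thus $\frac12\varrho|dy|^2$ has curvature $1$, and its cone angles are multiples of $2\pi$. Its developing map extends meromorphically across such cone points \cite{Br}. Hence $\varrho=8|\Phi'|^2/(1+|\Phi|^2)^2$ with $\Phi$ meromorphic on $\C$. The area is finite, so $\Phi$ is rational by Picard's theorem, and $\int\varrho=8\pi\deg\Phi$ (compare \cite{LWYZ}). In all cases $\tilde\mu_i(\C)\in8\pi\N_0$. Write $\tilde\mu_1(\C)-\tilde\mu_2(\C)=8\pi j$.

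\smallskip
\noindent\textbf{Step 2: the neck.} The mass of $B\setminus B_{r_n}(x_n)$ is at most $2\eta$, so for large $n$ we have $\int_{B_{r_n}(x_n)}\nu^n=8\pi j+O(\eta)$. Choose $\delta$ such that $B_{2\delta}\Subset B$ and $|\nabla\log f_i^n-\sigma_i\nabla N_B\nu^n|\le\eta/\delta$ on $B_{2\delta}$. Suppose that $s=|x-x_n|$ lies in $[r_n/\eta,\delta]$. By Lemma \ref{small}, $s^2|f^n|\le C_A\eta$ on $B_{s/4}(x)$. Splitting $B$ into $B_{r_n}(x_n)$, $B_{s/4}(x)$ and the rest, we find $(x-x_n)\cdot\nabla N_B\nu^n(x)=-4j+O_A(\eta)$. Along each ray from $x_n$, therefore,
\[
s\,\partial_s\log(s^2f_i^n)=2-4\sigma_ij+O_A(\eta).
\]
We choose $\eta$ so that the error is at most $1$. As $j$ is an integer, the right side is either $\ge1$ on the whole neck or $\le-1$ on the whole neck. It follows that $s^2f_i^n\le C\big(s/\delta+r_n/(\eta s)\big)$. So the mass of $\{Rr_n\le s\le1/R\}$ is $O(1/R)$ as $R\to\infty$, uniformly in $n$. Hence $\mu_i(\{0\})=\tilde\mu_i(\C)$.
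\end{proof}

We shall deform \eqref{eq} within the following class of problems.

\begin{defn}
A \emph{model} $(M,U,G,h_1,h_2)$ consists of:
\begin{itemize}
\item a surface $M$, which is either $\Sigma$ or a finite disjoint union of copies of $\D$;
\item an open set $U$ whose closure lies in the interior of $M$;
\item a symmetric kernel $G$ on $M\times M$, smooth off the diagonal, such that $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in conformal coordinates;
\item bounded measurable weights $h_i\ge0$, which are smooth and positive on an open neighbourhood $W$ of $\overline U$ in the interior of $M$.
\end{itemize}
In a \emph{family} of models, $M,U,W$ are fixed and the other data depend continuously on a parameter in a compact interval. Continuity is meant in $C^\infty$ for differences of kernels and for $\log h_i|_W$, and in $L^\infty(M)$ for $h_i$.
\end{defn}

The equation attached to a model, for $f\in L^2(M)^2$ and constants $\lambda_i\ge0$, is
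\begin{equation}\label{model}
f_i=\lambda_ih_ie^{\sigma_iu_f}\quad(i=1,2),\qquad u_f(x)=\int_MG(x,y)\nu(y)\,dV(y).
\end{equation}
Equation \eqref{eq} is the case in which $M=U=\Sigma$, $G$ is the Green function with zero mean, and $\int f_i=\rho_i$.

Solutions of \eqref{model} are bounded, and smooth in $W$. Let $\xi$ be a smooth vector field with compact support in $W$. Adding the identities $\int\operatorname{div}(f_i\xi)=0$ and using the symmetry of $G$, we get the Pohozaev identity
\begin{equation}\label{poh}
\sum_{i=1}^2\int_M(\operatorname{div}\xi+\xi\cdot\nabla\log h_i)f_i+\frac12\int_M\!\int_MG_\xi(x,y)\nu(x)\nu(y)=0 .
\end{equation}
Here $G_\xi=\xi(x)\cdot\nabla_xG+\xi(y)\cdot\nabla_yG$, and $|G_\xi|\le C\|\xi\|_{C^1}$.

\begin{prop}\label{comp}
Let $f^n$ solve \eqref{model} for models in a given family, with bounded coefficients $\lambda_i^n$, with $\int_M|f^n|\le C$, and with $\int_{M\setminus U}|f^n|\le1$. Along a subsequence, $\lambda_i^n\to\lambda_i$, $f_i^n\rightharpoonup\mu_i$, and there is a finite set $S\subset\overline U$ such that:
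\begin{enumerate}
\item[a)] $u_{f^n}$ is locally bounded in $M\setminus S$; in particular, $\mu_i$ is supported in $S$ if $\lambda_i=0$;
\item[b)] for $p\in S$, the masses $\mu_1(\{p\})$ and $\mu_2(\{p\})$ lie in $8\pi\N_0$ and are not both zero;
\item[c)] if $S\ne\emptyset$, then for some $i$ we have $\lambda_i=0$ and $\mu_i(M)\in8\pi\N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the set of atoms of $\mu_1+\mu_2$ of mass at least $2$. Then $S\subset\overline U$. Near any other point, the Brezis--Merle inequality bounds $e^{|u_{f^n}|}$, and hence $f^n$, in $L^2$. This gives a). Assertion b) is Lemma \ref{quant}, applied to the Euclidean densities in a conformal chart.

For c), centre a chart at $p\in S$ and let $m_i=\mu_i(\{p\})$. Use \eqref{poh} with $\xi=\zeta(x/r)x$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ near $0$. The kernel $G_\xi$ is bounded uniformly in $r$. It equals $-\frac1{2\pi}+O(r^2)$ on $B_{r^2}\times B_{r^2}$, it is $O(r)$ on $B_{r^2}\times B_r^c$, and it vanishes on $B_r^c\times B_r^c$. The limit mass of $\overline B_r\setminus B_{r^2}$ tends to $0$ with $r$. Letting $n\to\infty$ and then $r\to0$, we obtain the relation of \cite{OS},
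\[
(m_1-m_2)^2=8\pi(m_1+m_2).
\]
So $m_1\ne m_2$, say $m_1-m_2\ge8\pi$. The limit $u$ of $u_{f^n}$ is the potential of $\mu_1-\mu_2$, and its mean over $\partial B_r$ is $\big(\frac{m_1-m_2}{2\pi}+o(1)\big)\log\frac1r$. By Jensen's inequality, $e^u$ is not integrable near $p$. Fatou's lemma gives $\lambda_1=0$, and then $\mu_1(M)\in8\pi\N$ by a) and b).
\end{proof}

For solutions of \eqref{eq} in $E$, the coefficients $\lambda_i=\rho_i/\int h_ie^{\sigma_iu}$ are bounded by Jensen's inequality. We therefore recover the compactness theorem of \cite{JWY2}.

\begin{cor}\label{bound}
If $\rho$ ranges over a compact subset of $[0,\infty)^2\setminus\Lambda$ and the smooth positive weights range over a family, then the solutions of \eqref{eq} are bounded in $E$.
\end{cor}

\section{Degree formula}

Let $\Gamma$ be a finite group of isometries of $M$, possibly trivial, which preserves all the data. Let $L^2_\Gamma$ be the space of invariant pairs in $L^2(M)^2$. For a completely continuous map $T$ and an open set $\cO$, we write $\ind(T,\cO)$ for the fixed point index, that is, the Leray--Schauder degree of $\mathrm{Id}-T$. It is defined when the fixed points in $\cO$ form a compact set. We use its standard properties \cite{GD}. For $\lambda\ge0$ and $k,l\in\N_0$ set
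\begin{gather*}
T_\lambda f=\big(\lambda h_1e^{u_f},\,\lambda h_2e^{-u_f}\big),\\
\cO_{k,l}=\Big\{f\in L^2_\Gamma:\ \Big|\int_Mf_1-8\pi k\Big|<1,\ \Big|\int_Mf_2-8\pi l\Big|<1,\ \int_{M\setminus U}|f|<1\Big\}.
\end{gather*}

\begin{lem}\label{confine}
Take a family of models and multiply its weights by $e^{t\phi}$, where $\phi\in C^\infty(M)$ is invariant and depends continuously on the parameter. Suppose that $\nabla\phi\neq0$ on a compact set $Z$ with $\partial U\subset Z\subset\overline U$. Given $k,l$, there is $t_0$ such that, for each $t\ge t_0$, the fixed points of $T_\lambda$ in $\overline{\cO}_{k,l}$ satisfy
\begin{equation}\label{conc}
\int_Mf_1\to8\pi k,\qquad\int_Mf_2\to8\pi l,\qquad\int_{(M\setminus U)\cup Z}|f|\to0
\end{equation}
uniformly as $\lambda\to0$. The integer $F_{k,l}=\ind(T_\lambda,\cO_{k,l})$ is defined for small $\lambda>0$, and it does not depend on $\lambda$, on $t\ge t_0$ or on the parameter. If $Z=\emptyset$, one can take $t_0=0$. Moreover, $F_{0,0}=1$.
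\end{lem}

\begin{proof}
Use \eqref{poh} with $\xi=\zeta\nabla\phi$, where $0\le\zeta\in C_c^\infty(W)$ equals $1$ on $\overline U$. It gives
\[
t\int_M\zeta|\nabla\phi|^2|f|\le C,
\]
with $C$ independent of $t$ and $\lambda$. Apply Proposition \ref{comp} to a sequence of fixed points with $\lambda\to0$. Each $p\in S$ satisfies $8\pi t|\nabla\phi(p)|^2\le C$. For $t\ge t_0$, therefore, $S$ misses the compact set $(M\setminus U)\cup Z$. This proves \eqref{conc}, uniformly in the parameter and for $t$ in compact subsets of $[t_0,\infty)$.

Thus for small $\lambda$ there are no fixed points on $\partial\cO_{k,l}$. By Proposition \ref{comp} c), the fixed points are bounded while $\lambda$ stays in a compact subset of $(0,\infty)$. Homotopy invariance now applies. If $k=l=0$, the mass is too small for concentration, so we can continue the homotopy to $T_0=0$.
\end{proof}

We collect these integers in the series $F=\sum F_{k,l}X^kY^l$, which is a unit of $\Z[[X,Y]]$. Two cases will be used.

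\smallskip
\emph{The closed surface.} Take $M=U=\Sigma$ and the Green function. The resulting series $F^\Gamma_\Sigma$ does not depend on the invariant weights. For such weights we write $d^\Gamma_{k,l}$ for the degree of $\nabla I$ on a large ball of the space $E^\Gamma$ of invariant functions. It is well defined by Corollary \ref{bound}.

\smallskip
\emph{The discs.} Take $M=\D$, $U=B_{1/2}$, $G=-\frac1{2\pi}\log|x-y|$ and $h_1=h_2=e^{t\phi_j}$, where
\[
\phi_0=|x|^2,\qquad\phi_1=x_1^2-x_2^2,\qquad\phi_2=-|x|^2 .
\]
We call the series $\alpha_j$ when $\Gamma$ is trivial, and $\beta_j$ when $\Gamma=\{\pm\mathrm{Id}\}$. For the weights $e^{\pm t|x|^2}$, integrating $\operatorname{div}(xf_i)$ over $\D$ shows that a solution of \eqref{model} with masses $m_i=\int_\D f_i$ satisfies
\begin{equation}\label{pohdisc}
2(m_1+m_2)-\frac{(m_1-m_2)^2}{4\pi}\pm2t\int_\D|x|^2|f|=\int_{\partial\D}|f|\ \ge0 .
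\end{equation}

We next relate $F$ to the problem with prescribed masses. Put
\[
z_i(f)=\int_Mh_ie^{\sigma_iu_f},\qquad (T^\rho f)_i=\frac{\rho_i}{z_i(f)}\,h_ie^{\sigma_iu_f}.
\]

\begin{lem}\label{sum}
Let $8\pi k<\rho_1<8\pi(k+1)$ and $8\pi l<\rho_2<8\pi(l+1)$. On the closed surface, and on the disc with weights $e^{-t|x|^2}$ and $t$ large, we have
\[
\ind(T^\rho,L^2_\Gamma)=\sum_{k'\le k,\ l'\le l}F_{k',l'} .
\]
Consequently, $\sum d^\Gamma_{k,l}X^kY^l=F_\Sigma^\Gamma/\big((1-X)(1-Y)\big)$.
\end{lem}

\begin{proof}
For $\lambda>0$ define
\[
(T^\rho_\lambda f)_i=\min\Big\{\lambda,\frac{\rho_i}{z_i(f)}\Big\}\,h_ie^{\sigma_iu_f}.
\]
A fixed point solves \eqref{model} with $\lambda_i\le\lambda$ and $\int f_i\le\rho_i$, and for each $i$ one of these two inequalities is an equality. On the disc, \eqref{pohdisc} gives $\int_{M\setminus U}|f|\le4(\rho_1+\rho_2)/t<1$. So Proposition \ref{comp} applies in both cases.

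The fixed points are bounded for $\lambda$ in a compact subset of $(0,\infty)$. Otherwise part c) would give an index with $\lambda_i^n\to0$, hence $\int f_i^n=\rho_i$, and then $\rho_i\in8\pi\N$. Thus $\ind(T^\rho_\lambda,L^2_\Gamma)$ is independent of $\lambda$.

On the open set $\{\int|f|<\rho_1+\rho_2+1\}$, which contains all the fixed points, Jensen's inequality gives $z_i\ge c$. For large $\lambda$ we therefore have $T^\rho_\lambda=T^\rho$ on this set.

As $\lambda\to0$, the masses of the fixed points approach $8\pi\N_0$, so they are strictly smaller than the $\rho_i$. For small $\lambda$, then, the fixed points lie in the disjoint sets $\cO_{k',l'}$ with $k'\le k$ and $l'\le l$, and $T_\lambda^\rho=T_\lambda$ near them. Conversely, by \eqref{conc}, every fixed point of $T_\lambda$ in these sets is fixed by $T^\rho_\lambda$. Additivity gives the formula.

On the closed surface, $T^\rho$ and $\mathrm{Id}-\nabla I$ are the two compositions of the maps $f\mapsto u_f$ and $u\mapsto\big(\rho_ih_ie^{\sigma_iu}/\int h_ie^{\sigma_iu}\big)_i$ between $L^2_\Gamma$ and $E^\Gamma$. By commutativity of the index, $\ind(T^\rho,L^2_\Gamma)=d^\Gamma_{k,l}$.
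\end{proof}

For a series $\gamma$ we write $\gamma^{(n)}(X,Y)=\gamma(X^n,Y^n)$.

\begin{prop}\label{product}
Suppose that $\Gamma$ preserves the orientation of $\Sigma$. Let $\phi$ be an invariant Morse function whose critical points have stabilizers of order at most $2$. For a critical point $p$ of Morse index $j$, let $\gamma_p=\alpha_j$ if its stabilizer is trivial, and $\gamma_p=\beta_j$ otherwise. Then
\[
F^\Gamma_\Sigma=\prod_p\gamma_p^{(|\Gamma p|)},
\]
where $p$ runs over representatives of the critical orbits.
\end{prop}

\begin{proof}
Choose disjoint conformal coordinate discs $D_p\cong\D$ centred at the critical points, so that $\Gamma$ permutes them and acts in the coordinates by $x\mapsto\pm x$. After a rotation, the Hessian of $\phi$ at $p$ is diagonal, with the same signs as that of $\phi_j$. If the discs are small, then $\nabla\phi\cdot\nabla\phi_j>0$ on $\D\setminus\{0\}$. So every convex combination of $\phi$ and $\phi_j$ has $0$ as its only critical point. Let $D$ be the union of the discs, and $U'$ the union of the concentric open discs of radius $1/2$.

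Fix $k,l$. We compute $F_{k,l}$ with the weights $e^{t\phi}$, taking $t$ large and then $\lambda$ small. By Lemma \ref{confine}, none of the following operations changes the index.
\begin{enumerate}
\item Replace $U=\Sigma$ by $U=U'$. This is excision, by \eqref{conc} with $Z=\Sigma\setminus U'$.
\item Deform the weights through $(1-s+s1_D)e^{t\phi}$, $0\le s\le1$. At $s=1$ the values of $T_\lambda$ are supported in $D$, so we may restrict to $M=D$. Passing to Euclidean densities multiplies the weights by the conformal factor.
\item Deform linearly the conformal factor to $1$, the function $\phi$ to $\phi_j$ on each disc, and $G$ to the kernel which equals $-\frac1{2\pi}\log|x-y|$ on each $D_p\times D_p$ and vanishes elsewhere.
\end{enumerate}
At the end, $T_\lambda$ is a product of disc maps, one for each orbit. By Proposition \ref{comp} and \eqref{conc}, its fixed point set in $\cO_{k,l}$ is the disjoint union, over all decompositions $(k,l)=\sum_p|\Gamma p|(k_p,l_p)$, of the products of the fixed point sets in $\cO_{k_p,l_p}$. Additivity and multiplicativity of the index complete the proof.
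\end{proof}

\begin{prop}\label{local}
We have $\alpha_0=\alpha_2=\beta_0=\beta_2=\Theta$, $\ \alpha_1=1/\Theta$ and $\beta_1=\Theta/\Theta^{(2)}$.
\end{prop}

\begin{proof}
We apply Proposition \ref{product} on the unit sphere of $\mathbb R^3$, with its metric scaled to unit area. First let $\Gamma$ be trivial. The function $x_3$ has one minimum and one maximum. The Morse function $x_3+x_1^2$ has one minimum, one saddle and two maxima. Using also its negative, we get
\[
\alpha_0\alpha_2=\alpha_0\alpha_1\alpha_2^2=\alpha_0^2\alpha_1\alpha_2 .
\]
Hence $\alpha_0=\alpha_2=1/\alpha_1$.

Next let $\Gamma$ be generated by the half-turn about the $x_3$-axis. Compare $x_3$ with $\sum c_ix_i^2$, where the $c_i$ are distinct and $c_3$ is first the largest and then the middle one. We get
\[
\beta_0\beta_2=\beta_2^2\,(\alpha_0\alpha_1)^{(2)}=\beta_1^2\,(\alpha_0\alpha_2)^{(2)} .
\]
All constant terms are $1$, so $\beta_0=\beta_2$ and $\beta_1=\beta_2/\alpha_2^{(2)}$.

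It remains to identify $\gamma$, where $\gamma=\alpha_0=\alpha_2$ or $\gamma=\beta_0=\beta_2$. Suppose that $\gamma_{k,l}\ne0$. Then, for both weights $e^{\pm t|x|^2}$, the map $T_\lambda$ has fixed points in $\cO_{k,l}$ for all small $\lambda$. The boundary term in \eqref{pohdisc} tends to $0$ with $\lambda$, by Proposition \ref{comp} a). One sign gives $(k-l)^2\ge k+l$ and the other gives $(k-l)^2\le k+l$. So equality holds, and putting $m=k-l$ we find
\[
\gamma=\sum_{m\in\Z}e_mX^{\frac{m(m+1)}2}Y^{\frac{m(m-1)}2},\qquad e_m\in\Z,\quad e_0=1 .
\]
By \eqref{pohdisc} again, $T^\rho$ with weights $e^{-t|x|^2}$ has no fixed point if $(\rho_1-\rho_2)^2>8\pi(\rho_1+\rho_2)$. By Lemma \ref{sum}, $\sum_{k'\le k,\,l'\le l}\gamma_{k',l'}=0$ for each $l$ and all large $k$. Hence $\sum_k\gamma_{k,l}=0$ for every $l$, and in the same way $\sum_l\gamma_{k,l}=0$ for every $k$. These relations read
\[
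e_m+e_{1-m}=0,\qquad e_m+e_{-1-m}=0 .
\]
They give $e_1=-1$ and $e_{m+2}=e_m$, so $e_m=(-1)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Take $\Gamma$ trivial and any Morse function on $\Sigma$. By Propositions \ref{product} and \ref{local}, a critical point of index $j$ contributes the factor $\Theta^{(-1)^j}$. So $F^\Gamma_\Sigma=\Theta^{\chi(\Sigma)}$, and Lemma \ref{sum} gives the result.
\end{proof}

\section{Existence of solutions}

In this section $\Gamma\cong\Z_2\times\Z_2$ is the group of diagonal matrices in $SO(3)$, acting on the round sphere of unit area. We first show that its invariant degree never vanishes.

\begin{prop}\label{positive}
Let $k,l\in\N_0$, $a=\lfloor k/2\rfloor$ and $b=\lfloor l/2\rfloor$. Then
\[
(-1)^{a+b}\,d^\Gamma_{k,l}\ge Q(\min\{a,b\})\ge1 .
\]
\end{prop}

\begin{proof}
The function $x_1^2+2x_2^2+3x_3^2$ has three critical orbits, of indices $0,1,2$, each with two points. Hence $F^\Gamma_\Sigma=(\beta_0\beta_1\beta_2)^{(2)}=(\Theta^3/\Theta^{(2)})^{(2)}$. By Lemma \ref{sum}, $(-1)^{a+b}d^\Gamma_{k,l}$ is the coefficient $P_{a,b}$ of $X^aY^b$ in
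\[
P=\frac{\Theta(-X,-Y)^3}{\Theta(X^2,Y^2)(1+X)(1+Y)} .
\]
The product in \eqref{theta} gives
\[
P=(-qX)_\infty(-qY)_\infty(-q)_\infty\cdot\frac{(-X)_\infty(-Y)_\infty(q)_\infty^2}{(X)_\infty(Y)_\infty(-q)^2_\infty}.
\]
We now use Kronecker's identity, a special case of Ramanujan's ${}_1\psi_1$ sum \cite[\S5.2]{GR}:
\[
\sum_{n\in\Z}\frac{z^n}{1-wq^n}=\frac{(q)_\infty^2(wz)_\infty(q/wz)_\infty}{(w)_\infty(q/w)_\infty(z)_\infty(q/z)_\infty},\qquad|q|<|z|<1 .
\]
With $w=-1$ and $z=X$ it yields
\begin{equation}\label{P}
P=(-qX)_\infty(-qY)_\infty\Big[(-q)_\infty+2\sum_{n\ge1}(X^n+Y^n)\prod_{j\ge1,\ j\ne n}(1+q^j)\Big].
\end{equation}
Every term here has non-negative coefficients.

By symmetry we may assume $a=b+n$ with $n\ge0$, so that $X^aY^b=X^nq^b$. If $n=0$, the term $(-q)_\infty$ gives $P_{a,b}\ge Q(b)$. If $n\ge1$ and $b=0$, then $P_{a,b}=2$. If $n,b\ge1$, keep only the terms $Xq^j$, $j\ge1$, of the first factor, and the term with $X^{n-1}$ in the bracket. This shows that $P_{a,b}$ is at least the number of pairs consisting of an integer $j\ge1$ and a partition of $b-j$ into distinct parts, none equal to $n-1$. Each partition of $b$ into distinct parts gives such a pair: remove the part $n-1$ if it occurs, and the largest part otherwise. This assignment is injective, so $P_{a,b}\ge Q(b)$.
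\end{proof}

To pass to weights without symmetry we need four classical facts. For a compact pair, let $\operatorname{rk}$ denote the total dimension of its \v Cech cohomology with coefficients in $\Z_2$. Let $(\cN,\cN^-)$ be an isolating block, with its exit set, for a smooth vector field $V$ in a Euclidean space.
\begin{enumerate}
\item[(F1)] The number $\operatorname{rk}(\cN,\cN^-)$ is finite and invariant under continuation \cite{Co}.
\item[(F2)] If $V$ is gradient-like and its zeros are hyperbolic, then it has at least $\operatorname{rk}(\cN,\cN^-)$ zeros in $\cN$ (Morse inequalities, \cite{Co}).
\item[(F3)] The Euler characteristic of $(\cN,\cN^-)$ equals $\deg(-V,\operatorname{int}\cN,0)$, see \cite{Mc}.
\item[(F4)] If $\Z_2$ acts on a compact pair, then the rank of the pair of fixed sets is at most the rank of the pair (Smith's inequality, \cite[Ch.~III]{Bre}). Applying this twice gives the same for $\Gamma$.
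\end{enumerate}

\begin{prop}\label{smith}
On the round sphere, let $\rho\notin\Lambda$ and let $h_1,h_2$ be arbitrary smooth positive functions. If $I$ has no degenerate critical point, then it has at least $|d^\Gamma_{k,l}|$ critical points.
\end{prop}

\begin{proof}
By Corollary \ref{bound}, the number $n_*\ge0$ of critical points is finite. For $s\in[0,1]$, let $I_s$ be the functional with weights $(h_i)^s$. Thus $I_1=I$, and $I_0$ is $\Gamma$-invariant. We have $\nabla I_s(u)=u-K_s(u)$, with $K$ completely continuous on $[0,1]\times E$.

A zero of $\nabla I_s(u)+\tau u$ solves \eqref{eq} with parameters $\rho/(1+\tau)$. By Corollary \ref{bound}, there are $\eps\in(0,\frac14)$ and $R$ such that all these zeros satisfy $\|u\|<R$ when $|\tau|\le2\eps$. Choose $L$ and then $R'$ with
\[
\sup\big\{|I_s(u)|+\eps\|u\|^2:\ s\in[0,1],\ \|u\|\le2R\big\}<L<\eps R'^2 .
\]

\noindent\textbf{Step 1: reduction to finite dimensions.} Let $E_n$ be the span of the spherical harmonics of degrees $1,\dots,n$, let $\Pi_n$ be the orthogonal projection onto it, and let $J_s=I_s|_{E_n}$. The projection commutes with $\Gamma$, and $\Pi_nK_s\to K_s$ uniformly on bounded sets. For large $n$ the following hold.
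\begin{enumerate}
\item[(i)] $\nabla J_s(u)+\tau u\ne0$ for $R\le\|u\|\le R'$, $|\tau|\le2\eps$ and $s\in[0,1]$.
\item[(ii)] The degree of $\nabla J_0$ on $\{u\in E_n^\Gamma:\|u\|<R\}$ is $d^\Gamma_{k,l}$.
\item[(iii)] $J_1$ has exactly $n_*$ critical points with $\|u\|\le R'$, and they are non-degenerate.
\end{enumerate}
Indeed, by the compactness of $K$, the norm of $\nabla I_s(u)+\tau u$ has a positive lower bound for $u\in E$, $\tau$ and $s$ in the ranges of (i). This gives (i), and also (ii) by the definition of the Leray--Schauder degree. Likewise, $\mathrm{Id}-\Pi_nK_1$ has no zeros with $\|u\|\le R'$ outside small neighbourhoods of the critical points of $I$. The derivative $DK_1$ is continuous and its values are compact operators. So the inverse function theorem gives exactly one zero in each neighbourhood. This zero is non-degenerate and lies in $E_n$.

\smallskip
\noindent\textbf{Step 2: an isolating block.} Fix such an $n$, and set
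\[
\cN_s=\{u\in E_n:|J_s(u)|+\eps\|u\|^2\le L\},\qquad\cN_s^-=\{u\in\cN_s:J_s(u)-\eps\|u\|^2=-L\}.
\]
These sets are compact, and $2R<\|u\|<R'$ on $\partial\cN_s$. Let $v_\pm=\nabla J_s\pm2\eps u$ be the gradients of $J_s\pm\eps\|u\|^2$. By (i), the segment from $v_-$ to $v_+$ misses $0$ when $R\le\|u\|\le R'$. There the vector
\[
v=\frac{v_+}{\|v_+\|}+\frac{v_-}{\|v_-\|}
\]
has positive scalar product with $v_+$ and $v_-$, and hence with $\nabla J_s$. Let $\zeta$ be a radial cutoff with values in $[0,1]$, equal to $1$ for $\|u\|\le R$ and to $0$ for $\|u\|\ge2R$. On $\{\|u\|<R'\}$ define
\[
V_s=-\zeta\nabla J_s-(1-\zeta)v .
\]
The zeros of $V_s$ are the critical points of $J_s$, and $J_s$ decreases strictly along all other orbits. Near $\partial\cN_s$ both functions $J_s\pm\eps\|u\|^2$ decrease strictly. Since $\cN_s$ is defined by $J_s+\eps\|u\|^2\le L$ and $J_s-\eps\|u\|^2\ge-L$, it is an isolating block with exit set $\cN_s^-$. For the same reason, $\{(s,u):u\in\cN_s\}$ is a compact isolating neighbourhood for the parametrized flow. So the blocks are related by continuation.

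\smallskip
\noindent\textbf{Step 3: comparison of ranks.} The field $V_0$ is equivariant, so the fixed sets $\big(\cN_0^\Gamma,(\cN_0^-)^\Gamma\big)$ form an isolating block and its exit set for the flow in $E_n^\Gamma$. Using in turn (F2) with (iii), then (F1), (F4), and (F3) with (ii), we obtain
\[
n_*\ge\operatorname{rk}(\cN_1,\cN_1^-)=\operatorname{rk}(\cN_0,\cN_0^-)\ge\operatorname{rk}\big(\cN_0^\Gamma,(\cN_0^-)^\Gamma\big)\ge|d^\Gamma_{k,l}| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
By uniformization we may write $g=e^{2\omega}g_0$, with $g_0$ round and of unit area. Let $w$ solve $\Delta_{g_0}w=(\rho_1-\rho_2)(e^{2\omega}-1)$. Then $u$ solves \eqref{eq} if and only if $u-w$ solves the equation for $g_0$ with weights $h_ie^{2\omega+\sigma_iw}$. This correspondence preserves non-degeneracy. Now apply Propositions \ref{positive} and \ref{smith}.
\end{proof}

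\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Sigma$ has genus zero. If there were no solution, then $I$ would have no degenerate critical point, and Theorem \ref{mult} would give a contradiction. Suppose next that $\chi(\Sigma)\le0$. By \eqref{theta}, $\Theta^{\chi(\Sigma)}$ has non-negative coefficients and constant term $1$. Theorem \ref{degree} then gives $d_{k,l}\ge1$, which recovers the result of \cite{BJMR}.
\end{proof}

\section{Non-existence at critical parameters}

Chen and Lin \cite{CL1} showed that the Laplacian of the logarithm of the weight governs whether a bubble has mass above or below $8\pi$. We exploit this with a weight that has one very sharp peak and is logarithmically subharmonic elsewhere.

We use two inequalities for smooth functions satisfying $-\Delta v\le e^v$ on a closed disc $\overline B=\overline B_r(x_0)$, with $m=\int_Be^v<8\pi$. They are Bol's inequality and Suzuki's mean value inequality, see \cite{Su}:
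\begin{equation}\label{bol}
\begin{gathered}
m(8\pi-m)\le2\Big(\int_{\partial B}e^{v/2}\Big)^2,\\
v(x_0)\le\frac1{2\pi r}\int_{\partial B}v-2\log\Big(1-\frac m{8\pi}\Big).
\end{gathered}
\end{equation}
In this section $f$ denotes a single function. If $f=\kappa e^{H+N_Bf}$ on $\overline B$, with $\kappa>0$ constant and $m=\int_Bf$, then as in \eqref{pohdisc} we have, for every $z\in B$,
\begin{equation}\label{pohone}
\frac{m(8\pi-m)}{4\pi}\ge-\int_B(x-z)\cdot\nabla H\,f .
\end{equation}

\begin{lem}\label{bubble}
Let $B=B_r$. Consider a sequence of smooth functions $f=\kappa e^{b+N_Bf}$ on $\overline B$, with constants $\kappa>0$ and with $b$ bounded in $C^1(\overline B)$. Suppose that $f\to0$ locally uniformly in $\overline B\setminus\{0\}$ and that $m=\int_Bf$ has a finite positive limit. Then $m\to8\pi$, $\kappa\to0$, and:
\begin{enumerate}
\item[a)] $f\asymp\kappa(\kappa+|x-x_n|^2)^{-2}$ for some points $x_n\to0$, and $e^{-N_Bf}$ is bounded in $C^1(\overline B)$;
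\item[b)] if $b$ is bounded in $C^2(B_{r/2})$, then $m\le8\pi+C\kappa\log\frac1\kappa$;
\item[c)] if $\Delta b\ge0$ in $B$, then $m\ge8\pi-C\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The potential $N_Bf$ is bounded near $\partial B$, so $f\asymp\kappa$ there. The function $v=\log\kappa+N_Bf$ solves $-\Delta v=e^be^v$ with $b$ bounded in $C^1$, has bounded oscillation on $\partial B$, and concentrates only at $0$. Under these conditions Li's theorem \cite[Theorem 0.3]{Li} states that $m\to8\pi$ and $f\asymp\delta^2(\delta^2+|x-x_n|^2)^{-2}$ for some $\delta\to0$ and $x_n\to0$. Comparison near $\partial B$ gives $\delta^2\asymp\kappa$. It follows that
\[
e^{-N_Bf}\le C(\kappa+|x-x_n|^2)^2,\qquad|\nabla N_Bf|\le C(\kappa+|x-x_n|^2)^{-1/2},
\]
which proves a).

For b), use \eqref{pohone} with $H=b$ and $z$ the barycentre of $f$. We may then replace $\nabla b$ by $\nabla b-\nabla b(z)$. So the right side has modulus at most
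\[
C\int_B|x-z|^2f\le C\int_B|x-x_n|^2f\le C\kappa\log\tfrac1\kappa .
\]
For c), if $m<8\pi$, apply Bol's inequality to $\log f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $p_0\in\Sigma$ and a conformal coordinate $x\in B_1$ centred at $p_0$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Fix $a\ge2$ with $4\pi a>2\max K_g$, where $K_g$ is the Gaussian curvature. With $G$ the Green function, set
\[
h^\eps=e^{4\pi aG(\cdot,p_0)}\Big(\frac{|x|^2}{\eps^2+|x|^2}\Big)^{a\zeta}.
\]
On $B_{1/2}$, $h^\eps$ equals $(\eps^2+|x|^2)^{-a}$ times a fixed smooth positive function. So $h^\eps$ is smooth and positive on $\Sigma$. Away from $p_0$ it converges smoothly as $\eps\to0$, and $\Delta_g\log h^\eps\to4\pi a$.

Suppose that \eqref{eq}, with $h_1=h^\eps$ and $h_2=1$, has solutions $u\in E$ for a sequence $\eps\to0$. As in \eqref{model}, write $f_1=\lambda h^\eps e^u$ and $f_2=\lambda_2e^{-u}$, where $\lambda_2\le\rho_2$. In a chart with $g=e^{2\omega}|dx|^2$, we write $f=e^{2\omega}f_1$.

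\smallskip
\noindent\textbf{Step 1: $f_2$ is bounded and $f_1$ concentrates.} If $\rho_2>0$, then in any fixed chart $v=\log(e^{2\omega}f_2)$ satisfies $-\Delta v\le e^v+C_0$. So $\tilde v=v+C_0|x-x_0|^2/4$ satisfies $-\Delta\tilde v\le e^{\tilde v}$. On discs about $x_0$ of a small fixed radius, the integral of $e^{\tilde v}$ is at most a constant smaller than $8\pi$. The second inequality in \eqref{bol}, averaged over the radii and combined with Jensen's inequality, gives $f_2\le C$.

Hence the potential of $f_2$ is bounded in $C^1$, and $u\ge-C$. For any fixed disc $B$ about $p_0$ this gives
\begin{equation}\label{peak}
\int_Bf\ge c\lambda\eps^{2-2a}.
\end{equation}
In particular $\lambda\to0$. As in Proposition \ref{comp} a), $u$ is locally bounded outside a finite set $\{p_0,p_1,\dots,p_J\}$, where $J\ge0$ and $p_1,\dots,p_J$ are atoms of the limit of $f_1$. Outside this set, $f_1=O(\lambda)$ locally uniformly.

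\smallskip
\noindent\textbf{Step 2: the masses away from $p_0$.} On a small coordinate disc $B$ about $p_j$, $j\ge1$, the function $u-N_Bf$ is bounded in $C^1$. So Lemma \ref{bubble} applies with $\kappa=\lambda$, and for small $\eps$
\[
\Delta b=e^{2\omega}\big(\Delta_g\log h^\eps+f_2+\rho_1-\rho_2-2K_g\big)\ge0 .
\]
By part a), $f_2=\lambda_2e^{-u}$ is bounded in $C^1(B)$. By Schauder estimates, $b$ is then bounded in $C^2$ on the half disc. So parts b) and c) both apply.

From now on, $B$ is a small fixed disc about $p_0$ and $m=\int_Bf$. Put $m_0=\rho_1-8\pi J\in8\pi\N_0$. Since the total mass of $f_1$ is exactly $\rho_1$, we obtain
\begin{equation}\label{balance}
-C\lambda\log\tfrac1\lambda\le m-m_0\le C\lambda .
\end{equation}
If $m_0=0$, this contradicts \eqref{peak}. So $m_0\ge8\pi$.

\smallskip
\noindent\textbf{Step 3: the mass at $p_0$.} On $B$ we have
\[
f=\lambda e^{H+N_Bf},\qquad H=-a\log(\eps^2+|x|^2)+b,
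\]
where $b$ is bounded in $C^1$ and $\Delta b-e^{2\omega}f_2$ is a fixed smooth function. Taking $z=0$ in \eqref{pohone} gives
\[
\frac{m(8\pi-m)}{4\pi}\ge2a\int_B\frac{|x|^2}{\eps^2+|x|^2}\,f-o(1).
\]
Hence $m_0=8\pi$, and $\tilde f(y)=\eps^2f(\eps y)$ converges to $8\pi\delta_0$. By Lemma \ref{small}, $\tilde f\to0$ locally uniformly in $\C\setminus\{0\}$. So Lemma \ref{bubble} applies to $\tilde f$ on $B_1$, with a constant $\kappa\to0$ comparable to the values of $\tilde f$ on $\partial B_1$. Since $u\ge-C$, we have $\kappa\ge c\lambda\eps^{2-2a}$, and thus $\kappa/\lambda\to\infty$.

The function $u(\eps y)-N_{B_1}\tilde f(y)$ has bounded gradient on $B_1$ and is bounded below on $\partial B_1$. By Lemma \ref{bubble} a), $f_2(\eps y)$ is therefore bounded in $C^1(B_1)$. Schauder estimates give $b(\eps y)-b(0)\to0$ in $C^2(B_{1/2})$. It follows that $H(\eps y)$ is uniformly strictly concave on $B_{1/2}$, with a critical point $y_\eps\to0$.

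Take $z=\eps y_\eps$ in \eqref{pohone}, and fix $r'>0$ small. The quantity $-(x-z)\cdot\nabla H$ is at least $c|y-y_\eps|^2$ for $x=\eps y$ with $|y|\le1/2$. For $\eps/2\le|x|\le r'$ it is at least $\frac{2a}5-o(1)-Cr'\ge0$. For $|x|\ge r'$ it is bounded, and there $f=O(\lambda)$. Using the profile in Lemma \ref{bubble} a), we conclude that
\[
\frac{m(8\pi-m)}{4\pi}\ge c\int_{B_{1/2}}|y-y_\eps|^2\tilde f\,dy-C\lambda\ge c\kappa\log\tfrac1\kappa-C\lambda .
\]
Since $\kappa\to0$ and $\kappa/\lambda\to\infty$, the ratio of $\kappa\log\frac1\kappa$ to $\lambda\log\frac1\lambda$ tends to infinity. This contradicts \eqref{balance}. Hence there is no solution for $h_1=h^\eps$ when $\eps$ is small.
\end{proof}

\end{document}
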